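# A short proof, and a correction, of the invariance of symmetric Khovanov–Rozansky homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Robert–Wagner theorem that the symmetric MOY calculus has a finite-rank categorification which yields a homology theory for links coloured by symmetric powers. The proof covers all colours, the equivariant theory, and the spectral sequence from triply graded homology. Its main step slides the extra differential along the link, away from the strand that a Markov move removes.

The proof also shows that the Robert–Wagner homology of a braid depends only on the link and on the ratios between the numbers of strands in its components. We show by example that the dependence on these ratios is real. For links with several components they must therefore be fixed, for instance by giving every component the same number of strands.

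## 1. Introduction

Fix $N\ge1$. Throughout, either

- $R=\mathbb Q[T_1,\dots,T_N]^{S_N}$ and $f(z)=\prod_i(z-T_i)$ (the equivariant case), or
- $R=\mathbb Q$ and $f(z)=z^N$.

### Previous work

The main theorem of Robert and Wagner [RW] reads as follows.

> There exists a finite-dimensional categorification of the symmetric MOY calculus yielding a categorification of the Reshetikhin–Turaev invariants of links corresponding to symmetric powers of the standard representation of quantum $\mathfrak{sl}_N$.

Their construction is equivariant and comes with a spectral sequence from coloured triply graded homology. They define state spaces by foam evaluation, and then identify them with the homology of an extra differential on the Hochschild homology of singular Soergel bimodules.

For $R=\mathbb Q$ this differential is due to Cautis [C]. Queffelec, Rose and Sartori [QRS] construct the same non-equivariant theory by annular evaluation and deduce invariance under stabilization from [C]. Marino [M] simplified the definition for $N=1$ and computed it. The invariance arguments I know of all carry the extra differential through a Markov move.

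### Results

Section 2 defines a state space $S(\Gamma)$ for each annular ("vinyl") web $\Gamma$, and a complex $\mathbf S(\beta)$ for each coloured braid closure. These are the state spaces and complexes of [RW] in their algebraic form.

**Theorem A.** *$S$ is a monoidal functor from annular webs and foams to finitely generated free graded $R$-modules. The graded rank of $S(\Gamma)$ is the symmetric MOY evaluation $\langle\Gamma\rangle$.*

**Theorem B.** *Let $L$ be a coloured oriented link and $\mu$ a function from its components to $\mathbb Q_{>0}$. There is a bigraded $R$-module $\mathcal H(L,\mu)$ with the following properties.*

1. *Up to isomorphism it is an isotopy invariant of $(L,\mu)$, and it is unchanged when $\mu$ is multiplied by a positive constant.*
2. *If $\beta$ closes to $L$ and has $n_\beta(K)$ strands in the component $K$, then $H(\mathbf S(\beta))\cong\mathcal H(L,n_\beta)$.*
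3. *It is finitely generated, and its graded Euler characteristic over $R$ is the symmetric Reshetikhin–Turaev invariant of $L$.*
4. *It is the limit of a spectral sequence whose first page is the coloured triply graded homology of $L$, tensored with $R$.*

Call a braid *balanced* if all components of its closure have the same number of strands. Every link is the closure of a balanced braid, and every braid closing to a knot is balanced. Hence $\mathcal H(L):=\mathcal H(L,1)$ is an invariant of all coloured links, computed by $\mathbf S(\beta)$ for any balanced $\beta$. This proves the theorem quoted above in full.

In [RW, §6.1], and for $R=\mathbb Q$ in [C, §6], it is asserted further that an arbitrary braid may be used. Theorem B proves this for knots. For links it is false.

**Theorem C.** *Let $N=2$ and $R=\mathbb Q$. There are uncoloured braids $\beta,\beta'$ with the same four-component closure such that the top nonzero homology groups of $\mathbf S(\beta)$ and $\mathbf S(\beta')$ have dimensions $120$ and $119$. Their equivariant homologies also differ.*

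### What is new and what is simpler

The new step is Lemma 2. We give the extra differential a separate coefficient on each strand, and show that the coefficients slide along the link. We may then set the coefficient on a stabilizing strand to zero. Compatibility of the Markov move with the differential becomes automatic.

Sections 3–6 contain the whole proof of Theorems A and B. It needs no foam evaluation formula, no normal forms for foams, no explicit homotopies between Koszul resolutions, and no comparison of spectral sequences. Monoidality is the Künneth formula.

Besides Markov's theorem, the inputs are the standard facts listed in Section 2. None of them involves the extra differential or stabilization. We use no lemma of [RW], and we do not assume the invariance of triply graded homology.

Section 7 proves Theorem C and is not needed for Theorems A and B.

## 2. Definitions and standard facts

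### Webs

Polynomial variables have degree $2$. The symbols $q$ and $t$ raise the internal and the cohomological degree by one. For a composition $\mathbf k=(k_1,\dots,k_n)$ of $k$, put
$$A_{\mathbf k}=R[x_1,\dots,x_k]^{S_{k_1}\times\dots\times S_{k_n}}.$$
The $i$-th block $X_i$ of variables belongs to the $i$-th strand. Bimodules are graded and $R$-central, and derivations are $R$-linear. A prime denotes the right action of a variable.

A braid-like web from $\mathbf k$ to $\mathbf l$ defines an $(A_{\mathbf l},A_{\mathbf k})$-bimodule. A vertex with labels $r,s,r+s$ gives the larger of its two rings, shifted by $q^{-rs/2}$. Composition is tensor product, written as juxtaposition, and $\boxtimes$ places webs side by side. We call finite sums of shifts of these bimodules *web bimodules*. They are free on each side.

An annular web is the closure of a web from $\mathbf k$ to $\mathbf k$. Replacing $MM'$ by $M'M$ is called *rotation*. We use two facts.

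**(W1)** The associativity, digon and square relations for braid-like webs lift to bimodule isomorphisms, and braid-like foams induce bimodule maps [W, KRW]. In particular, if $Y$ splits $r+s$ into $(r,s)$ and $Y^\dagger$ merges it back, then $Y^\dagger Y\cong{r+s\brack r}\,1_{r+s}$.

**(W2)** For each annular web $\Gamma$ there are finite sums $P,P'$ of shifted collections of concentric circles such that $\Gamma\oplus P$ can be turned into $P'$ by these isomorphisms and rotations. This is the Queffelec–Rose algorithm [QR, Lemma 5.2], which is also an input to [RW].

The symmetric MOY evaluation $\langle\Gamma\rangle$ satisfies the relations in (W1). Its value on circles labelled $\mathbf k$ is $\prod_i{N+k_i-1\brack k_i}$.

### Rickard complexes

A coloured braid $\beta$ has a bounded Rickard complex $F_\beta$ of web bimodules. A crossing of sign $\pm$ between colours $r,s$ has terms $(tq^{-1})^{\pm j}W_j$ for $0\le j\le\min(r,s)$. Here $W_j$ is the usual square web, and $W_0$ merges and then splits the two strands. For colours $1,1$, put
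$$B=R[x,y]\otimes_{R[x,y]^{S_2}}R[x,y]=R[x,y,y']/\big((y'-x)(y'-y)\big).$$
Then
$$\sigma=\big[q^{-1}B\xrightarrow{\,1\mapsto1\,}tq^{-1}R[x,y]\big],\qquad
\sigma^{-1}=\big[t^{-1}qR[x,y]\xrightarrow{\,1\mapsto x-y'\,}q^{-1}B\big].$$

The following hold up to homotopy. See [WW] and [HRW, §2] for (R1) and (R2), and [RoW, Proposition 5.7] for (R3).

**(R1)** The coloured braid relations hold. In particular $F_\beta$ is invertible.

**(R2)** Vertices slide through crossings, and $\sigma^{\pm1}Y_{r,s}\simeq q^{\pm rs}Y_{s,r}$.

**(R3)** A symmetric polynomial on a strand acts in the same way on the two sides of a crossing.

Let $\kappa(\beta)$ be the sum of $\pm m(m+N-1)$ over the crossings of sign $\pm$ whose two strands have the same colour $m$. The symmetric Reshetikhin–Turaev invariant of the closure is given by the skein expansion $q^{-\kappa(\beta)}\sum_i(-1)^i\langle F_\beta^i\rangle$.

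### Hochschild homology

Write $A=A_{\mathbf k}$ as a polynomial ring $R[z_1,\dots,z_k]$. For an $A$-bimodule $M$, the Hochschild homology $HH_*(M)$ is the homology of the Koszul complex
$$M\otimes\textstyle\bigwedge(dz_1,\dots,dz_k),\qquad dz_i\mapsto z_i-z_i'.$$
We have $HH^0(A)=A$ and $HH^1(A)=\operatorname{Der}(A)$. A derivation $\xi$ acts on $HH_*(M)$ by the contraction $\iota_\xi\colon dz_i\mapsto\xi(z_i)$. This operator is $A$-linear, is natural in $M$, and has square zero.

We also use the following general homological algebra.

**(H)** Let $M\colon\mathbf k\to\mathbf l$ and $M'\colon\mathbf l\to\mathbf k$ be web bimodules. Rotation is the natural identification
$$HH_*(MM')\cong\operatorname{Tor}_*^{A_{\mathbf l}\otimes_R A_{\mathbf k}}(M,M')\cong HH_*(M'M).$$
Tensoring with $M$ gives algebra maps
$$\lambda\colon HH^*(A_{\mathbf l})\to\operatorname{Ext}^*(M,M),\qquad \rho\colon HH^*(A_{\mathbf k})\to\operatorname{Ext}^*(M,M).$$
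Their values graded-commute with all Ext classes between web bimodules. The class $\lambda(\xi)$ acts as $\iota_\xi$ on $HH_*(MM')$, and $\rho(\eta)$ acts as $\iota_\eta$ on $HH_*(M'M)$. Up to an overall sign, $\lambda(\xi)-\rho(\eta)$ is the class of the extension $M\oplus\varepsilon M$, with $\varepsilon^2=0$ and actions
$$p\cdot m=pm+\varepsilon\,\xi(p)m,\qquad m\cdot p=mp+\varepsilon\, m\eta(p).$$

### The complexes

Let $X$ be a bounded complex of $A_{\mathbf k}$-bimodules, and let $\xi$ be a derivation of degree $2N-2$. Applying $HH_j$ termwise, define
$$C(X,\xi)=q^{-k(N-1)}\bigoplus_j\,(t^{-1}q^{2N-2})^j\,HH_j(X),$$
with total differential $d_X+\iota_\xi$ and the usual signs. Write $H(X,\xi)$ for its homology. A homotopy equivalence $X\simeq X'$ induces an isomorphism $H(X,\xi)\cong H(X',\xi)$.

For $g\in R[z]$ let $v_g=\sum_i g(x_i)\partial/\partial x_i$. This derivation preserves every $A_{\mathbf k}$. Put $v=v_f$, and define
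$$S(\Gamma)=q^{-k(N-1)}\,HH_0(\Gamma)/\iota_vHH_1(\Gamma),\qquad
\mathbf S(\beta)=q^{-\kappa(\beta)}S(F_\beta),$$
where $S$ is applied termwise.

## 3. The state spaces

**Lemma 1.** *On every web bimodule, $\lambda(v_g)=\rho(v_g)$. On $1_{\mathbf k}\boxtimes M$ we have $\lambda(\xi)=\rho(\xi)$ for every $\xi\in\operatorname{Der}(A_{\mathbf k})$, extended by zero. In each case, rotating that bimodule commutes with the contraction.*

*Proof.* Suppose that an additive map $\nabla$ on the bimodule satisfies
$$\nabla(p_1mp_2)=\xi(p_1)mp_2+p_1\nabla(m)p_2+p_1m\eta(p_2).$$
Then $m\mapsto m+\varepsilon\nabla m$ splits the extension in (H). In the first case, let $\nabla$ act by $v_g$ on each tensor factor, using the Leibniz rule. This is the Witt algebra action of [KR]. In the second case, take $\nabla=\xi\otimes1$. ∎

**Proof of Theorem A.** We prove at the same time that
$$C(\Gamma,v)\to S(\Gamma)\ \text{ is a quasi-isomorphism.}\tag{1}$$

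*Circles.* The ring $A_{\mathbf k}$ is polynomial over $R$ in the power sums $p_j(X_i)$, $1\le j\le k_i$. So $C(1_{\mathbf k},v)$ is, up to shift, the Koszul complex of the $k$ elements
$$v(p_j(X_i))=j\sum_{x\in X_i}x^{j-1}f(x).$$
When $f=z^N$, these are multiples of $p_N(X_i),\dots,p_{N+k_i-1}(X_i)$. Their only common zero is the origin: collect equal nonzero coordinates and use the Vandermonde determinant.

Together with the generators of $R$, these elements thus form a homogeneous system of parameters of $A_{\mathbf k}$, hence a regular sequence. This proves (1). It also shows that $S(1_{\mathbf k})$ is free over $R$, of graded rank
$$q^{-k(N-1)}\prod_i\prod_{j=1}^{k_i}\frac{1-q^{2(N+j-1)}}{1-q^{2j}}=\prod_i{N+k_i-1\brack k_i}.$$

*General webs.* By (W2) and Lemma 1,
$$C(\Gamma,v)\oplus C(P,v)\cong C(P',v).$$
So (1) holds for $\Gamma$. Moreover $S(\Gamma)$ is finitely generated and graded projective, hence free. Its rank is $\langle P'\rangle-\langle P\rangle=\langle\Gamma\rangle$.

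*Foams.* An annular foam, cut open, gives a bimodule map $\Delta\Gamma\to\Gamma'\Delta$ for some web $\Delta$. The dual $\Delta^\vee$ is a shift of the reflected web. The foam acts on Hochschild homology by the usual trace map
$$HH_*(\Gamma)\to HH_*(\Delta^\vee\Delta\Gamma)\to HH_*(\Delta^\vee\Gamma'\Delta)\cong HH_*(\Gamma'\Delta\Delta^\vee)\to HH_*(\Gamma').$$
Such trace maps are independent of the cut and respect composition [PS]. Each step commutes with $\iota_v$, by naturality or Lemma 1. Hence $S$ is a functor.

*Monoidality.* All web bimodules are obtained from $\mathbb Q$ by extension of scalars. The Künneth formula therefore identifies $C(\Gamma\boxtimes\Gamma',v)$ naturally with $C(\Gamma,v)\otimes_RC(\Gamma',v)$. Taking $H^0$ gives $S(\Gamma\boxtimes\Gamma')\cong S(\Gamma)\otimes_RS(\Gamma')$. ∎

**Remark (the foam model).** The identification of $S$ with the foam model is in [RW, §5.3]. Our proofs do not use it, but it is easy to see directly that $S$ arises from the universal construction.

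Let $V=R[z]/(f)$, and let $\epsilon\colon V^{\otimes k}\to R$ extract the coefficient of $(x_1\cdots x_k)^{N-1}$. The natural surjection $S(1_{\mathbf k})\to(V^{\otimes k})^{S_{k_1}\times\dots\times S_{k_n}}$ is an isomorphism, because the ranks agree. Let $O$ be the circle labelled $k$. We need two properties:

- the elements $S(G)1$, for foams $G\colon O\to\Gamma$, span $S(\Gamma)$;
- the functionals $\epsilon\circ S(G')$, for foams $G'\colon\Gamma\to O$, separate its elements.

Both pass to sums and summands, so by (W2) it suffices to treat circles. Splitting $O$ and decorating gives every element. Decorating by $p$, merging and applying $\epsilon$ sends $p_1$ to $\frac{k!}{k_1!\cdots k_n!}\epsilon(pp_1)$. This is a perfect pairing.

## 4. Sliding the differential

Let $F$ be the Rickard complex of a braid from $\mathbf k$ to $\mathbf l$. Let $w\colon A_{\mathbf l}\to A_{\mathbf k}$ rename the variables by following the strands. We also write $w$ for the induced map on derivations.

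Let $G$ be a bounded complex of web bimodules from $\mathbf l$ to $\mathbf k$. Let $(T,d)$ be the termwise Tor of $F$ and $G$, graded as in the definition of $C$. Consider operators on $T$ of Ext-degree $1$ and internal degree $2N-2$ of the form
$$u=\sum_i\lambda(\alpha_i)\rho(\gamma_i),\qquad \alpha_i\in HH^*(A_{\mathbf l}),\quad \gamma_i\in HH^*(A_{\mathbf k}).$$
By (H), $(d+u)^2=0$. Put $\bar u=\sum_iw(\alpha_i)\gamma_i\in\operatorname{Der}(A_{\mathbf k})$.

**Lemma 2.** *Up to isomorphism, the complex $(T,d+u)$ depends only on $\bar u$. In particular,*
$$C(FG,\xi)\cong C(GF,w\xi),\tag{2}$$
*and, if $\mathbf k=\mathbf l$,*
$$C(F,\xi+\eta)\cong C(F,w\xi+\eta).\tag{3}$$

The proof uses invertibility to kill obstructions, as in the construction of $y$-ified homology [GH].

*Proof.* Put
$$E^{p,j}=\bigoplus_i\operatorname{Ext}^j(F^i,F^{i+p}).$$
With total degree $p+j$ and differential $[d_F,-]$, this is a dg algebra $E$ acting on $T$.

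Tensoring with $F$ acts on such Ext complexes. By (R1), tensoring with $F^{-1}$ inverts this operation up to homotopy. Therefore $\lambda\colon HH^*(A_{\mathbf l})\to E$ is a quasi-isomorphism. In particular,
$$H^{p,j}(E)=0\ \text{ for }p\ne0,\qquad H^{0,1}(E)\cong\operatorname{Der}(A_{\mathbf l}).\tag{4}$$

*Step 1: $u$ is cohomologous to $\rho(\bar u)$.* By (R3), $[\lambda(p)]=[\rho(wp)]$ for $p\in A_{\mathbf l}$. Hence the map
$$\operatorname{Der}(A_{\mathbf l})\to H^{0,1}(E),\qquad \xi\mapsto[\lambda(\xi)-\rho(w\xi)],$$
is $A_{\mathbf l}$-linear. Its source and target are free of rank $k$. By Lemma 1 it kills $v_1,v_z,\dots,v_{z^{k-1}}$, and these are linearly independent by the Vandermonde determinant. So the map is zero, and Step 1 follows.

*Step 2: cohomologous operators give conjugate differentials.* Suppose $\bar u=\bar u'$. Define
$$\partial e=(d_F+u')e-(-1)^{|e|}e(d_F+u)\qquad(e\in E).$$
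Then $\partial^2=0$ and $\partial 1=u'-u$. By Step 1 there is $g_1\in E^{-1,1}$ with $[d_F,g_1]=u-u'$.

Let $j\ge2$. Suppose that we have found $g_i\in E^{-i,i}$ for $i<j$ such that
$$e_j:=\partial(1+g_1+\dots+g_{j-1})\in E^{1-j,j}.$$
Since $\partial e_j=0$, we have $[d_F,e_j]=0$. By (4), $e_j=-[d_F,g_j]$ for some $g_j\in E^{-j,j}$. Then $e_{j+1}=u'g_j-g_ju$ lies in $E^{-j,j+1}$, and the induction continues. It stops because $F$ is bounded.

The element $g=1+\sum g_j$ is unipotent, hence invertible, and $(d_F+u')g=g(d_F+u)$. Its action on $T$ commutes with $d_G$. We may choose $g_j$ of internal degree $j(2N-2)$, so that $g$ preserves both gradings of $T$. This proves the first assertion.

For (2), compare $\lambda(\xi)$ with $\rho(w\xi)$. For (3), take $G=1$ and compare $\lambda(\xi)+\rho(\eta)$ with $\rho(w\xi+\eta)$. ∎

## 5. Removing a strand that carries no differential

**Lemma 3.** *Let $U'\colon\mathbf k\to\mathbf l$ and $U\colon\mathbf l\to\mathbf k$ be bounded complexes of web bimodules, and let $m$ be the last label of $\mathbf l$. Add a strand of colour $m$ on the right, and let $\sigma$ cross the last two strands. Let $\xi\in\operatorname{Der}(A_{\mathbf k})$ have degree $2N-2$, and extend it by zero to the new strand. Then*
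$$H\big((U\boxtimes1_m)\,\sigma^{\pm1}\,(U'\boxtimes1_m),\ \xi\big)\cong q^{\pm m(m+N-1)}H(UU',\xi)$$
*as bigraded $A_{\mathbf k}$-modules.*

Because $\xi$ ignores the new strand, the usual computation for triply graded homology applies. We follow [C, §4]; see also [Ro]. The reduction to colour $1$ goes back to [MSV]. Identity strands are omitted from the notation.

*Proof for $m=1$.* Let $x$ be the last variable of $\mathbf l$ and $y$ the new variable. For $M=R[x,y]$ or $M=B$, consider the complex of $R[x]$-bimodules
$$Z(M)=\big[q^2M\xrightarrow{\,y-y'\,}M\big].$$
The Koszul complex computing $HH_*(UMU')$ is the Koszul complex of $UZ(M)U'$ over $A_{\mathbf k}$. Write $\operatorname{Ker}M$ and $\operatorname{Cok}M$ for the kernel and cokernel of $y-y'$ on $M$. They are:

| $M$ | $\operatorname{Ker}M$ | $\operatorname{Cok}M$ |
|---|---|---|
| $R[x,y]$ | $R[x,y]$ | $R[x,y]$ |
| $B$ | $(x-y')B\cong q^2R[x,y]$ | $R[x,y]$ |

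All four are sums of shifts of the diagonal bimodule $R[x]$, which has projective dimension $1$ over $R[x,x']$. Thus $\operatorname{Ext}^2(\operatorname{Cok}M,\operatorname{Ker}M)=0$, and the triangle $q^2\operatorname{Ker}M[1]\to Z(M)\to\operatorname{Cok}M$ splits. Its long exact sequence in Hochschild homology therefore breaks into short exact sequences.

These sequences are natural in $M$. They commute with $\iota_\xi$, because $\xi(y)=0$. So we obtain an exact sequence of complexes
$$0\to t^{-1}q^{N+1}C(U\operatorname{Ker}(\sigma^{\pm1})U',\xi)\to C(U\sigma^{\pm1}U',\xi)\to q^{1-N}C(U\operatorname{Cok}(\sigma^{\pm1})U',\xi)\to0.$$

By the table, the differentials of $\operatorname{Cok}(\sigma)$ and $\operatorname{Ker}(\sigma^{-1})$ are isomorphisms. Those of $\operatorname{Ker}(\sigma)$ and $\operatorname{Cok}(\sigma^{-1})$ are multiplication by $x-y$ on $R[x,y]$. This is a split injection of $R[x]$-bimodules with cokernel $R[x]$. Hence
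$$\operatorname{Cok}(\sigma)\simeq0,\quad \operatorname{Ker}(\sigma)\simeq tq^{-1}R[x],\qquad
\operatorname{Ker}(\sigma^{-1})\simeq0,\quad \operatorname{Cok}(\sigma^{-1})\simeq q^{-1}R[x].$$
The exact sequence gives the claim, with shift $q^{\pm N}$.

*Proof for $m>1$.* Write $m=r+s$ with $r,s>0$, and argue by induction. We treat the positive crossing. For the negative one, invert every crossing and every power of $q$.

Insert a digon $Y^\dagger Y$ between $U'$ and the crossing. Slide $Y^\dagger$ through the crossing, rotate it around the closure of the new strand, and slide it through the crossing again. By (W1), (R2) and the second case of Lemma 1,
$${m\brack r}H(U\sigma U',\xi)\cong H(UY^\dagger\,\sigma_2\sigma_1\sigma_3\sigma_2\,YU',\xi).$$
Here the $\sigma_i$ act on the last four strands, whose colours are $(r,s,r,s)$.

The crossing $\sigma_3$ has colours $(s,s)$, and we remove it by induction. What remains is $\sigma_2\sigma_1\sigma_2\simeq\sigma_1\sigma_2\sigma_1$. Now $\sigma_2$ has colours $(r,r)$, and we remove it too. Finally, $Y^\dagger\sigma_1^2Y\simeq q^{2rs}{m\brack r}1_m$. Since
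$$r(r+N-1)+s(s+N-1)+2rs=m(m+N-1),$$
we obtain the required isomorphism with both sides multiplied by ${m\brack r}$.

The module $H(UU',\xi)$ is finitely generated over $A_{\mathbf k}$, so both sides are. By the Krull–Schmidt theorem, isomorphism classes of such graded modules embed in a free $\mathbb Z[q^{\pm1/2}]$-module. We may therefore cancel ${m\brack r}$. ∎

## 6. Proof of Theorem B

Choose a coloured braid $\beta$ closing to $L$. Give its strands rational coefficients $c_i$ whose sum over each component $K$ is $\mu(K)$. Put
$$\xi_c=\sum_ic_i\sum_{x\in X_i}f(x)\frac{\partial}{\partial x},\qquad
\mathcal H(L,\mu)=q^{-\kappa(\beta)}H(F_\beta,\xi_c).$$

*Part 1.* By (3), the coefficient of a strand can be transferred to the next strand of the same component. So the module depends on $c$ only through $\mu$.

It is invariant under braid relations by (R1), and under conjugation by (2). For a stabilization, give the new strand the coefficient $0$ and apply Lemma 3; the shift cancels the change in $\kappa$. Markov's theorem now gives isotopy invariance.

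Rescaling each $HH_j$ by the $j$-th power of a nonzero constant shows that $\xi_c$, and hence $\mu$, may be rescaled.

*Part 2.* Take all $c_i=1$. Then $\xi_c=v$ and $\mu=n_\beta$. By (1), the map $C(F_\beta,v)\to S(F_\beta)$ is a quasi-isomorphism.

*Part 3.* Conjugation followed by stabilization adds one strand to any chosen component. So some multiple of $\mu$ equals $n_\beta$ for some $\beta$. Apply Part 2 and Theorem A.

*Part 4.* Filter $C(F_\beta,\xi_c)$ by Hochschild degree. The filtration is finite, and its first page is the homology of $HH_*(F_\beta)$ with respect to $d_F$. Up to regrading, this is the definition of coloured triply graded homology [K, WW], tensored with $R$. ∎

### A by-product

Marino [M] conjectured, on the basis of computer calculations for $N=1$, that the rank of symmetric homology is $N$ times the rank of reduced triply graded homology $\overline{HHH}$. For knots this follows from Lemma 2.

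**Corollary.** *For an uncoloured knot $K$ we have $\mathcal H(K)\cong R[z]/(f)\otimes_{\mathbb Q}\overline{HHH}(K)$, up to regrading.*

*Proof.* Take $G=1$ in Lemma 2. A summand $p\eta$ of the derivation may be replaced by $w(p)\eta$, and a summand $\eta$ by $w\eta$. Since $w$ is a $k$-cycle, each term $x_{i_1}\cdots x_{i_d}\partial_j$ may be replaced by $x_1^d\partial_1$. So $v$ may be replaced by $f(\bar x)\sum_j\partial_j$, where $\bar x=\frac1k\sum x_i$.

Now $F_\beta=\overline F_\beta\otimes R[\bar x]$, where $\overline F_\beta$ is the reduced complex over $\mathbb Q[x_i-x_j]$. The total complex is then the tensor product of $HH_*(\overline F_\beta)$ with $R[\bar x]\xrightarrow{f(\bar x)}R[\bar x]$. ∎

## 7. The ratios matter: proof of Theorem C

The stabilization lemma of [RW, §6.2] asserts that the Markov isomorphism commutes with $\iota_v$. By Lemmas 2 and 3, removing a strand instead adds its coefficient to another strand of the same component. We now show that this can change the homology.

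Take $R=\mathbb Q$ and $f=z^2$. In this section we ignore overall shifts and use ordinary polynomial degree. With $\tau_i=\sigma_i^{-1}$, let
$$\beta=\tau_2^2\,\big(\tau_1\tau_2^2\tau_1\cdot\tau_3\tau_2^2\tau_3\big)^4.$$
This is a pure braid. Name its strands and their variables $a,x,y,b$, in this order. Every pair of strands crosses except $\{a,b\}$.

Obtain $\beta'$ by inserting $\tau_4$ before the last letter of $\beta$. Up to conjugation, this stabilizes the strand $y$. By Theorem B we must compare $H(F_\beta,\xi_c)$ for
$$(c_a,c_x,c_y,c_b)=(1,1,1,1)\quad\text{and}\quad(1,1,2,1).$$

### 7.1 The top homology

Put $A=\mathbb Q[a,x,y,b]$ and $Q(z)=(z-x)(z-y)$.

The complex $F_\beta$ ends in degree $0$ with a ring $X$. This ring has one generator for each edge of the diagram. At each crossing, the two incoming and the two outgoing variables have the same symmetric functions. The cokernel of $F_\beta^{-1}\to X$ is the map $\pi\colon X\to A$ that identifies the variables along each strand.

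Let $l$ run over $a,x,y,b$. A *cycle* is a vector $\tilde\theta\in X^4$ with $\sum_l\tilde\theta_l\,(l-l')=0$. Let $D\subset A^4$ be the image of the cycles under $\pi$. By the Koszul description of $HH_1$, the homology in the top degree $0$ is
$$H^0(F_\beta,\xi_c)=A\Big/\Big(\sum_lc_l\,l^2\theta_l:\ \theta\in D\Big).\tag{5}$$

**Lemma 4.** *The $A$-module $D$ is generated by the vectors $\theta^g=(g(a),g(x),g(y),g(b))$, for $g\in A[z]$, together with $(Q(a)^4,0,0,0)$.*

*Proof. The listed vectors lie in $D$.* In $X$ we have $\sum_l(l^{j+1}-l'^{\,j+1})=0$. Factoring $l-l'$ out of each term gives a cycle with image $(j+1)\theta^{z^j}$.

Let $a=a_0,a_1,\dots,a_4=a'$ be the variables in the first position before and after the four blocks $\tau_1\tau_2^2\tau_1$. Let $Q_i$ and $P_i$ be the monic quadratics whose roots are the variables in positions $2$ and $3$, just before and just after the $i$-th block. In $X[z]$,
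$$(z-a_{i-1})Q_i(z)=(z-a_i)P_i(z).$$
Multiply these four identities, cancel the common monic factors, and put $z=a$. This gives $(a-a')\prod_iP_i(a)=0$. Since $\pi(P_i)=Q$, we get $(Q(a)^4,0,0,0)\in D$.

*A first congruence.* If the strands $i$ and $j$ cross, then every $\theta\in D$ satisfies
$$\theta_i\equiv\theta_j\pmod{i-j}.\tag{6}$$
To see this, define $\pi'\colon X\to A$ by following the strands from the unprimed end, with one crossing of $i$ and $j$ smoothed. Then $\pi'\equiv\pi$ modulo $i-j$, and $\pi'$ sends $i'$ to $j$ and $j'$ to $i$. Applying $\pi'$ to the cycle equation gives $\pi'(\tilde\theta_i)=\pi'(\tilde\theta_j)$, which proves (6).

*A second congruence.* We claim that every $\theta\in D$ satisfies
$$\theta_a-\theta_b\in\big(a-b,\ (a-x)^4\big).\tag{7}$$

Deleting the strand $y$ factors $\pi$ through $X'[y]$. Here $X'=(B_1^2B_2^2)^4$ is a bimodule over $A'=\mathbb Q[a,x,b]$, and $B_i$ is the bimodule $B$ in positions $i,i+1$. A cycle in $X$ maps to a polynomial in $y$ whose coefficients are cycles in $X'$. So it suffices to prove (7) for $X'$.

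Let $J\subset A'/(a-b)=\mathbb Q[a,x]$ be the homogeneous ideal of all classes $\pi(\tilde\theta_a-\tilde\theta_b)$, for cycles $\tilde\theta$ in $X'$. Put $W=A'\otimes_{A'^{S_3}}A'$, and let $\{1\}$ raise the degree by one. The standard decompositions
$$B_i^2\cong B_i\oplus B_i\{1\},\qquad B_1B_2B_1\cong W\oplus B_1\{1\},\qquad WB_i\cong W\oplus W\{1\}$$
show that $X'$ is a sum of shifts of $W$ and of copies of $B_1B_2\{d\}$ with $d\ge3$.

Both $W$ and $B_1B_2$ are generated by $1$ as bimodules. On a summand shifted by $d$, the map $\pi$ is therefore the multiplication map times a polynomial of degree $d$.

- On $W$, the argument for (6) applies to the pair $\{a,b\}$, with $\pi'$ exchanging $a$ and $b$ in the right factor. These summands contribute $0$ to $J$.
- On $B_1B_2$, it applies to the pairs $\{a,x\}$ and $\{x,b\}$, with $\pi'$ exchanging the two variables at one factor $B_i$. So the multiplication map sends $\tilde\theta_a-\tilde\theta_b$ to a polynomial with no constant term. These summands contribute only in degrees at least $4$.

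Adding the same constant to all edge variables is an automorphism of $X'$ that preserves cycles and is compatible with $\pi$. Thus $J$ is invariant under simultaneous translation of $a$ and $x$. A homogeneous ideal with this property is zero or generated by a power of $a-x$. That power is at least $4$, which proves (7).

*Conclusion.* The same argument applies with $x$ and $y$ exchanged. Hence every $\theta\in D$ satisfies $\theta_a-\theta_b\in(a-b,\,Q(a)^4)$.

Given $\theta\in D$, use (6) to subtract multiples of $\theta^1$, $\theta^{z-x}$ and $\theta^Q$, in turn, until $\theta_x=\theta_y=\theta_b=0$. By (6), $Q(a)$ then divides $\theta_a$. Since also $\theta_a\in(a-b,Q(a)^4)$, we obtain
$$\theta_a\in\big((a-b)Q(a),\ Q(a)^4\big).$$
Finally, $((a-b)Q(a),0,0,0)=\theta^{(z-b)Q}$. ∎

### 7.2 The dimension

Put $p_j=\sum_lc_l\,l^j$ and $I=(p_2,p_3,p_4,p_5)$. By (5) and Lemma 4,
$$H^0(F_\beta,\xi_c)=A\big/\big(I,\ a^2Q(a)^4\big).$$
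For positive $c$, the Vandermonde argument of Section 3 shows that $I$ is a complete intersection. So $A/I$ has dimension $2\cdot3\cdot4\cdot5=120$. Its top degree is $10$, and it is one-dimensional in that degree.

The element $a^2Q(a)^4$ has degree $10$. Hence $\dim H^0$ is $120$ if this element vanishes in $A/I$, and $119$ otherwise.

Taking $g=1,\ z,\ Q,\ (z-b)Q$ gives
$$I=\big(p_2,\ \ p_3,\ \ c_aa^2Q(a)+c_bb^2Q(b),\ \ (a-b)\,a^2Q(a)\big).$$
If $f_1,f_2,f_3,gh$ is a homogeneous regular sequence, then multiplication by $h$ embeds $A/(f_1,f_2,f_3,g)$ in $A/(f_1,f_2,f_3,gh)$. Applying this twice gives injections
$$A/(p_2,p_3,a-b,a^2)\xrightarrow{\ Q(a)\ }A/\big(p_2,p_3,a-b,a^2Q(a)\big)\xrightarrow{\ a^2Q(a)\ }A/I.$$
The composite sends $Q(a)^2$ to $a^2Q(a)^4$. Its source is
$$\mathbb Q[a]/(a^2)\ \otimes\ \mathbb Q[x,y]/(c_xx^2+c_yy^2,\ c_xx^3+c_yy^3).$$

The second factor has top degree $3$. In it,
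$$x^2y=x^3,\qquad xy^2=y^3,\qquad c_xx^3=-c_yy^3,$$
so $y^3\ne0$. Since $Q(a)=xy-a(x+y)$ in the source, we find
$$Q(a)^2=-2a\,xy(x+y)=-2\Big(1-\frac{c_y}{c_x}\Big)\,a\,y^3.$$
This vanishes exactly when $c_x=c_y$. Therefore
$$\dim H^0(\mathbf S(\beta))=120,\qquad \dim H^0(\mathbf S(\beta'))=119.$$

The top homology is a cokernel, so it commutes with the specialization $R\to\mathbb Q$. The equivariant homologies are therefore not isomorphic either. This proves Theorem C. ∎
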